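\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lines}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dI}{d_{\rm I}}
\newcommand{\Mod}{{\sf Mod}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\title{Local Equivalence and Bi-Lipschitz Vectorization\\ of Multiparameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiparameter persistence modules reach learning algorithms through feature maps with values in a Hilbert space. The maps in use are stable, but they are built from incomplete invariants, so they send some distinct modules to the same vector. We show that this loss can be avoided, and we determine its price up to a factor $\sqrt{\log n}$. Over any field and for any fixed number of parameters, the modules with at most $n$ generators and relations embed into a Hilbert space with distortion $O(n\sqrt{\log n})$ with respect to the {\em interleaving distance}. From two parameters on, every embedding has distortion $\Omega(n)$. The construction rests on a {\em local equivalence} in the manner of Carri\`ere and Oudot: at most scales, the distance to a fixed module can be read from the critical values alone. It also gives bi-Lipschitz embeddings of polynomial distortion for Reeb graphs, for merge trees, and for finite metric spaces with the Gromov--Hausdorff distance.
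\end{abstract}

\section{Introduction}

Persistent homology with $p$ parameters summarizes a data set by a persistence module over $\R^p$~\cite{CZ09}. The reference metric on such modules is the interleaving distance $\dI$, which is stable and, over prime fields and in positive homological degree, is the largest stable distance~\cite{Lesnick15}. Many statistical methods need more than a metric, however: they need vectors, or a positive definite kernel. Modules are therefore passed through a {\em feature map} with values in a Hilbert space.

Two properties are desirable for such a map. It should be Lipschitz, so that noise in the data has a limited effect. Its inverse should be Lipschitz too, so that modules that are far apart stay far apart. Multiparameter landscapes~\cite{Vipond20}, the kernel of Corbet et al.~\cite{Corbet19} and the vectorizations of signed barcodes~\cite{Loiseaux23} all come with stability theorems. None of them is even injective, because each depends only on rank invariants.

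With one parameter, the situation is well understood qualitatively. The two properties cannot hold together on all barcodes~\cite{CB19,BW20}, but they can once the number of bars is bounded~\cite{BG24}. That result uses the fact that a barcode is a finite set of points. Nothing similar is true with several parameters, where no complete discrete invariant exists~\cite{CZ09}. To our knowledge, it has remained open whether multiparameter modules of bounded size admit a bi-Lipschitz feature map at all. The same question arises for Reeb graphs, and for metric spaces with a bounded number of points.

\subparagraph*{Our contributions.}
Let $\Mod^p_n$ be the space of $p$-parameter modules, over an arbitrary field, that have a presentation with at most $n$ generators and relations in total. Write $c_2$ for the least distortion of an embedding into a Hilbert space. We prove that, for all $p,n\geq 2$ and an absolute constant $C$,
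\begin{equation}\label{eq:intro}
\frac{n-25}{168}\ \leq\ c_2(\Mod^p_n,\dI)\ \leq\ C\,pn\sqrt{\log (pn)}.
\end{equation}
Thus a complete, bi-Lipschitz vectorization exists, and for fixed $p$ its optimal distortion is $n^{1+o(1)}$.

The first part of the paper proves the upper bound. Our starting point is the theorem of Carri\`ere and Oudot~\cite{CO17} that the bottleneck distance, although incomplete, is equivalent to the functional distortion distance near any fixed Reeb graph. Their constants are absolute, and only the size of the neighborhood depends on the graph. They prove this by merging critical values until the two graphs become isomorphic. We isolate this mechanism in three axioms and apply it at every scale. For a given object, a local equivalence holds at all but $O(n\log n)$ dyadic scales, and there the positions of the critical values suffice as features. At the remaining scales, we merge the critical values along a random grid and record the isomorphism class of the result. The axioms are easy to check, so the same theorem gives distortion $O(n\sqrt{\log n})$ for Reeb graphs and merge trees with $n$ critical values, and $O(n^2\sqrt{\log n})$ for $n$-point metric spaces.

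The second part proves the lower bound. The obvious obstruction, a cube of $\ell_\infty^n$, only gives order $\sqrt n$. We show instead that two-parameter modules contain a family indexed by flags of subspaces, and that this family behaves like an expander of diameter proportional to $n$.

\subparagraph*{Related work.}
For barcodes with boundedly many bars, Mitra and Virk~\cite{MV21} constructed a coarse embedding, and Bate and Garcia Pulido~\cite{BG24} a bi-Lipschitz one; see~\cite{Bubenik26} for more recent work on barcodes. For $n$-point metric spaces, Zava~\cite{Zava23} obtained a coarse embedding, which gives no control on small distances. Vipond~\cite{VipondLocal} carried the local equivalence of~\cite{CO17} over to multiparameter modules, with the matching distance in place of the bottleneck distance. His result is local, and the matching distance is still only a pseudo-metric.

Several of our tools come from metric geometry. Treating a space stratum by stratum is the approach of~\cite{BG24,EB18}. Turning a padded random partition into coordinates is due to Rao~\cite{Rao99}, and charging each scale to the local growth of a complexity measure is the principle of measured descent~\cite{KLMN05}. Square roots of product densities are used for rounding in~\cite{KORW08}. The lower bound combines averaging over an amenable group~\cite{AMM85}, an angle estimate for Heisenberg groups~\cite{EJ10}, and two spectral gap arguments from the theory of spin chains~\cite{FNW92,AALV09,AAV16}. We include proofs of the forms that we use.

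\section{Background}\label{sec:background}

Distances may be infinite, and the distance to the empty set is $+\infty$. We write $x_+=\max\{x,0\}$ and $\cl(x)=\min\{x_+,1\}$. The letter $C$ denotes absolute constants.

\subsection{Distortion}

Let $(\X,d)$ be an extended pseudo-metric space. We denote by $c_2(\X)$ the infimum of the numbers $D$ such that every subset of $\X$ on which $d$ is finite admits a map $\Phi$ to a real Hilbert space with
\[
d(X,Y)\leq\|\Phi(X)-\Phi(Y)\|\leq D\,d(X,Y).
\]
We use Schoenberg's criterion~\cite{Schoenberg38}: a symmetric function $N$ that vanishes on the diagonal has the form $\|\Phi(X)-\Phi(Y)\|^2$ if and only if $\sum_{i,j}a_ia_jN(X_i,X_j)\leq 0$ for all finite families with $\sum_i a_i=0$. This condition is preserved by pointwise limits.

\subsection{Persistence Modules}

Let $\mathcal C$ be an essentially small category, and let $X,Y:\R^p\to\mathcal C$ be functors. For $q\in\R^p$, we write $q+\delta$ for $q+(\delta,\dots,\delta)$. A {\em $\delta$-interleaving} consists of natural maps $\phi_q:X(q)\to Y(q+\delta)$ and $\psi_q:Y(q)\to X(q+\delta)$ such that $\psi_{q+\delta}\phi_q$ and $\phi_{q+\delta}\psi_q$ are the structure maps. The distance $\dI(X,Y)$ is the infimum of the $\delta$ for which one exists.

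Let $\Lines=\{1,\dots,p\}\times\R$ be the disjoint union of the coordinate axes, points on different lines being infinitely far apart. We call $X$ {\em tame} if there is a finite set $A\subset\Lines$ such that $X(q)\to X(q')$ is an isomorphism whenever $q\leq q'$ and no $(i,c)\in A$ satisfies $q_i<c\leq q'_i$. The intersection of two such sets is again one, as is seen by factoring a structure map into short axis-parallel steps. The smallest such set is the set $\Crit(X)$ of {\em critical values}.

Persistence modules are the functors to vector spaces. A module in $\Mod^p_n$ is tame with at most $pn$ critical values, since each critical value is a coordinate of a generator or of a relation. Two finitely presented modules are at finite distance exactly when they have the same dimension at large grades. Merge trees are tame functors from $\R$ to finite sets.

\subsection{Merge Spaces}

A map $s:\Lines\to\Lines$ is {\em monotone} if it preserves each line and is non-decreasing on it. The following definition abstracts the Merge operator used in~\cite{CO17}.

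\begin{definition}\label{def:merge}
A {\em merge space} is an extended pseudo-metric space $(\X,d)$ in which every $X\in\X$ comes with a finite set $\Crit(X)\subset\Lines$, and with an element $s_*X\in\X$ for every monotone map $s$, such that:
\begin{itemize}
\item[\rm(M1)] $s_*X$ depends only on the restriction of $s$ to $\Crit(X)$, one has $\mathrm{id}_*X=X$, and $\Crit(s_*X)\subseteq s(\Crit(X))$;
\item[\rm(M2)] $d(s_*X,s'_*X)\leq\max_{c\in\Crit(X)}|s(c)-s'(c)|$, an empty maximum being $0$;
\item[\rm(M3)] if $d(X,Y)<\e$ and $s$ is constant on $(c-2\e,c+2\e)$ for every $c\in\Crit(X)\cup\Crit(Y)$, then $s_*X=s_*Y$.
\end{itemize}
We write $\X_k$ for the set of elements with at most $k$ critical values, so that $\X_{-1}=\emptyset$.
\end{definition}

Besides functors, we consider two other kinds of objects. A {\em Reeb graph} is a finite graph with a continuous function $f$ that is strictly monotone on edges. It is determined up to isomorphism by the functor $J\mapsto\pi_0(f^{-1}(J))$ on open intervals. Interleavings are defined by thickening the intervals, and the Reeb graphs of two piecewise linear functions $f,g$ on the same graph are at distance at most $\|f-g\|_\infty$~\cite{dSMP16}.

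A {\em network} is a non-empty finite set $S$ with a function $w:S\times S\to\R$. The distance between $(S,w)$ and $(S',w')$ is half the minimum, over correspondences $\Gamma\subseteq S\times S'$, of $\max|w(x,y)-w'(x',y')|$ for $(x,x'),(y,y')\in\Gamma$~\cite{CM23}. On finite metric spaces this is the Gromov--Hausdorff distance.

\begin{proposition}\label{prop:examples}
The following are merge spaces: {\rm(a)} tame functors $\R^p\to\mathcal C$ up to isomorphism, with $\dI$; {\rm(b)} Reeb graphs up to isomorphism, with the interleaving distance; {\rm(c)} networks, identified when they are at distance $0$.
\end{proposition}

\begin{proof}
(a) Choose non-decreasing maps $\sigma_i:\R\to\R$ such that
\begin{equation}\label{eq:sigma}
c\leq\sigma_i(x)\iff s(c)\leq x
\end{equation}
for every critical value $c$ of $X$ on the $i$-th line. Let $s_*X=X\circ\sigma$, where $\sigma=(\sigma_1,\dots,\sigma_p)$. Two choices give isomorphic functors, as one sees by comparing both with their pointwise maximum, and (M1) follows. For a module, this operation applies $s$ to the grades of a minimal presentation.

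One possible choice for $\sigma_i(x)$ is the largest critical value $c$ with $s(c)\leq x$, or a fixed number below all critical values if there is none. With this choice, $|s-s'|\leq\delta$ on $\Crit(X)$ implies $\sigma(x)\leq\sigma'(x+\delta)$ and $\sigma'(x)\leq\sigma(x+\delta)$. The structure maps of $X$ then form a $\delta$-interleaving, which proves (M2).

For (M3), take $\sigma_i(x)=\sup\{y\mid s(y)\leq x\}$, truncated to a large bounded interval. It satisfies~(\ref{eq:sigma}) for both $X$ and $Y$, and it is at distance at least $2\e$ from all their critical values. Let $(\phi,\psi)$ be a $\delta$-interleaving with $\delta<\e$, and let $q=\sigma(x)$. The structure maps of $X$ and $Y$ between $q$, $q+\delta$ and $q+2\delta$ are isomorphisms. Hence $\phi_q$ has a left inverse and $\phi_{q+\delta}$ has a right inverse. By naturality these two maps agree up to isomorphisms, so $\phi_q$ is invertible. This gives a natural isomorphism $X(q)\cong Y(q+\delta)\cong Y(q)$.

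(b) The critical values are the heights of the vertices that do not have exactly one edge going up and one going down. Let $s_*X$ be the Reeb graph of $\tilde s\circ f$, where $\tilde s$ is any continuous non-decreasing function that agrees with $s$ on $\Crit(X)$. In other words, we move these vertices and contract the edges that become horizontal. Then (M1) is clear, and (M2) follows from stability, using linear interpolation for $\tilde s$.

For (M3), take a $\delta$-interleaving and $\delta<\delta'<\e$. Choose $\tilde s$ equal to $s$ within distance $2\delta'$ of the critical values of both graphs. The functor of $s_*X$ sends $J$ to the value of the functor of $X$ on the interval $\tilde s^{-1}(J)$, and likewise for $Y$. The endpoints of this interval are at distance at least $2\delta'$ from all critical values, so the argument of (a) applies.

(c) Let $\Crit(S,w)$ be the image of $w$, and let $s_*(S,w)=(S,s\circ w)$. Both are well defined on classes, and (M1) and (M2) are immediate. In (M3), the values paired by an optimal correspondence differ by less than $2\e$, so they have the same image under $s$.
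\end{proof}

\section{Hilbert Embedding}\label{sec:upper}

In this section we prove the following embedding theorem.

\begin{thm}\label{th:embed}
Let $\X$ be a merge space and $n\geq 2$. For every $R>0$ there is a map $\Phi_R$ from $\X_n$ to a Hilbert space such that
\begin{equation}\label{eq:embed}
\frac1{12}\min\{d(X,Y),R\}\ \leq\ \|\Phi_R(X)-\Phi_R(Y)\|\ \leq\ Cn\sqrt{\log n}\ d(X,Y).
\end{equation}
Consequently, $c_2(\X_n)\leq 12\,Cn\sqrt{\log n}$.
\end{thm}

The last assertion follows from~(\ref{eq:embed}) by taking a limit of $\|\Phi_R(X)-\Phi_R(Y)\|^2$ along an ultrafilter as $R\to\infty$ and applying Schoenberg's criterion. Note that the constant depends neither on the merge space nor on the number of lines. With Proposition~\ref{prop:examples}, we obtain:

\begin{corollary}\label{cor:main}
The distortion $c_2$ is at most
\begin{itemize}
\item $Cpn\sqrt{\log(pn)}$ for $\Mod^p_n$, over any field;
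\item $Cn\sqrt{\log n}$ for Reeb graphs, and for merge trees, with at most $n$ critical values;
\item $Cn^2\sqrt{\log n}$ for metric spaces with at most $n$ points, under the Gromov--Hausdorff distance.
\end{itemize}
\end{corollary}

For Reeb graphs the bound also holds in the functional distortion distance, which is bi-Lipschitz equivalent to the interleaving distance~\cite{BMW15}.

\medskip
{\bf Convention:} We fix $\X$, $n$ and $R$, and we let $K=5000n^2$. A {\em scale} is a number $\Delta=2^{-a}R$ with $a\in\{0,1,2,\dots\}$. For $X\in\X_n$ and $-1\leq k\leq n$, we let
\[
\rho_k(X)=\min\{R,\,d(X,\X_k)\},\qquad
j_\Delta(X)=\#\{k\mid \Delta/K\leq\rho_k(X)\leq K\Delta\}.
\]
The functions $\rho_k$ are $1$-Lipschitz, and $R=\rho_{-1}\geq\rho_0\geq\dots\geq\rho_n=0$. Each index $k$ is counted at no more than $2\log_2K+1$ scales, so
\begin{equation}\label{eq:budget}
\sum_\Delta j_\Delta(X)\leq Cn\log n.
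\end{equation}

\subsection{Proof of Theorem~\ref{th:embed}}

Critical values are not stable, since an arbitrarily small perturbation can create new ones anywhere. We first show that, at a given scale, most of them are nevertheless stable (Lemma~\ref{lem:firm}), and we deduce a local equivalence (Proposition~\ref{prop:local}). We then build features at one scale, with a squared Lipschitz constant of order $n(1+j_\Delta)$ (Proposition~\ref{prop:scale}). Finally we add up the scales at which $j_\Delta\neq0$, using~(\ref{eq:budget}). The local equivalence accounts for the scales that are left out.

\subsubsection{Local equivalence}

\begin{definition}
A critical value $c$ of $X\in\X_n$ is {\em firm} at scale $\Delta$ if
\begin{itemize}
\item[\rm(F1)] all other critical values of $X$ are at distance more than $8n\Delta$ from $c$, and
\item[\rm(F2)] $\dist(c,\Crit(Y))\leq 4\,d(X,Y)$ for every $Y\in\X_n$ with $d(X,Y)<\Delta$.
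\end{itemize}
\end{definition}

\begin{lemma}\label{lem:firm}
Let $0\leq l\leq k\leq n$, and let $X\in\X_k$ satisfy $d(X,\X_{l-1})>8n^2\Delta$. Then at most $2(k-l)$ critical values of $X$ are not firm at scale $\Delta$.
\end{lemma}

\begin{proof}
Group the critical values of $X$ into clusters by linking consecutive values at distance at most $8n\Delta$. Let $s$ be a monotone map that sends each cluster to its least element. By (M2) we have $d(X,s_*X)\leq 8n^2\Delta$, so $s_*X$ has at least $l$ critical values.

Let $c$ satisfy (F1) but not (F2). We claim that $c\notin\Crit(s_*X)$. There are $Y\in\X_n$ and $\e$ such that $d(X,Y)<\e<\Delta$ and $\dist(c,\Crit(Y))>4\e$. Let $W$ be the union of the intervals $(x-2\e,x+2\e)$ for $x\in\Crit(X)\cup\Crit(Y)$. Each component of $W$ has length at most $8n\e$, so it meets at most one cluster. The component of $c$ is $(c-2\e,c+2\e)$, and it contains no critical value of $Y$. Hence there is a monotone map $s'$ that agrees with $s$ on $\Crit(X)$, is constant on each component of $W$, and takes the value $c$ on no other component. By (M1) and (M3), $s_*X=s'_*X=s'_*Y$. The critical values of $s'_*Y$ lie in $s'(\Crit(Y))$, which does not contain $c$. This proves the claim.

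Suppose that $a$ values fail (F1), and that $b$ others fail (F2). The former make up at most $a/2$ clusters. By the claim,
\[
l\leq|\Crit(s_*X)|\leq(k-a-b)+a/2,
\]
so $a+b\leq 2(k-l)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $0\leq k\leq n$, and let $X,Y\in\X_k$ satisfy $d(X,\X_{k-1})>8n^2\Delta$ and $d(X,Y)<\Delta$. Then there is a bijection $c\mapsto c'$ from $\Crit(X)$ to $\Crit(Y)$ such that
\[
\frac14\max_c|c-c'|\ \leq\ d(X,Y)\ \leq\ \max_c|c-c'|.
\]
\end{proposition}

\begin{proof}
The element $X$ has exactly $k$ critical values, and all of them are firm by Lemma~\ref{lem:firm}. By (F2), each $c$ is within $4d(X,Y)<4\Delta$ of some $c'\in\Crit(Y)$. By (F1) these $c'$ are distinct, so they exhaust $\Crit(Y)$. Let $s$ be a monotone map equal to $c$ on $(c-6\Delta,c+6\Delta)$ for each $c\in\Crit(X)$. Then (M3) with $\e=\Delta$ gives $X=s_*X=s_*Y$, and (M2) gives $d(s_*Y,Y)\leq\max_c|c-c'|$.
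\end{proof}

\subsubsection{Features at a fixed scale}

Fix a scale $\Delta$, and let $T=\{1,\dots,p\}\times\Delta\Z\subset\Lines$. Our first features locate the firm critical values. For $t\in T$ and $X\in\X_n$, let
\[
\mu_t(X)=\inf_{Y\in\X_n}\Big\{\big(\Delta-\dist(t,\Crit(Y))\big)_++4\,d(X,Y)\Big\}.
\]

\begin{lemma}\label{lem:marker}
Each $\mu_t$ is $4$-Lipschitz with values in $[0,\Delta]$, and at most $2n$ of the numbers $\mu_t(X)$ are non-zero. If $c$ is a firm critical value of $X$ and $|t-c|\leq2\Delta$, then $\mu_t(X)=(\Delta-|t-c|)_+$.
\end{lemma}

\begin{proof}
An infimum of $4$-Lipschitz functions is $4$-Lipschitz. Taking $Y=X$ gives $\mu_t(X)\leq(\Delta-\dist(t,\Crit(X)))_+$. This proves the first sentence and, by (F1), one inequality in the second. For the other, any $Y$ with $d(X,Y)\geq\Delta$ contributes at least $4\Delta$ to the infimum. Any other $Y$ has $\dist(t,\Crit(Y))\leq|t-c|+4d(X,Y)$ by (F2), so it contributes at least $\Delta-|t-c|$.
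\end{proof}

Our second features record merged objects. Let
\[
\e=\frac{\Delta}{160n},\qquad \mathcal U=\{4a\e\mid a=0,\dots,2n-1\}\subset[0,\Delta/20).
\]
To a finite set $S\subset T$ and a shift $u\in\mathcal U$ we associate the grid
\[
G(S,u)=\{t+u\mid t\notin S\}\cup\{t+\Delta/2+u\mid t\in S\}.
\]
We say that a point $c\in\Lines$ {\em spoils} $u$ if it is at distance less than $2\e$ from $\frac\Delta2\Z+u$ on its line. A point spoils at most one shift.

For a grid $G$, let $s_G(x)$ be the largest point of $G$ that is at most $x$. This monotone map moves points by less than $3\Delta/2$. We call $Y\in\X_n$ {\em clear} for $G$ if $\dist(\Crit(Y),G)\geq2\e$. For $Z\in\X$, let $\mathcal Z_{G,Z}$ be the set of clear elements $Y$ with $(s_G)_*Y=Z$. By (M3), these sets are at distance at least $\e$ from each other. Hence the vector
\[
b_G(X)=\Big(\cl\big(2-4\,d(X,\mathcal Z_{G,Z})/\e\big)\Big)_{Z\in\X}\ \in\ \ell^2(\X)
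\]
has at most one non-zero coordinate, and
\begin{equation}\label{eq:bump}
\|b_G(X)\|\leq1,\qquad\|b_G(X)-b_G(Y)\|^2\leq 32\,d(X,Y)^2/\e^2.
\end{equation}

It remains to weight the grids so that they avoid the firm critical values. Let
\[
\theta_t(X)=\frac\pi2\,\cl\Big(\frac{10\mu_t(X)}\Delta-7\Big),\qquad
A_S(X)=\prod_{t\in S}\sin\theta_t(X)\prod_{t\notin S}\cos\theta_t(X).
\]
At most $2n$ of the angles are non-zero, and $\sum_SA_S(X)^2=1$. We define
\[
\Psi_\Delta(X)=\frac1{\sqrt{2n}}\Big(A_S(X)\,b_{G(S,u)}(X)\Big)_{S,u}\ \in\ \bigoplus_{S,u}\ell^2(\X).
\]

\begin{proposition}\label{prop:scale}
Let $X,Y\in\X_n$ and $\delta=d(X,Y)$.
\begin{itemize}
\item[\rm(i)] One has $1/\sqrt2\leq\|\Psi_\Delta(X)\|\leq1$.
\item[\rm(ii)] If $\delta\geq4\Delta$, then $\Psi_\Delta(X)$ and $\Psi_\Delta(Y)$ are orthogonal.
\item[\rm(iii)] If $\delta\leq\e/8$, then $\Delta\|\Psi_\Delta(X)-\Psi_\Delta(Y)\|\leq C\sqrt{n(1+j_\Delta(X))}\ \delta$.
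\end{itemize}
\end{proposition}

\begin{proof}
(i) The upper bound follows from~(\ref{eq:bump}). At least $n$ of the $2n$ shifts are spoiled by no critical value of $X$. For such a shift, $X$ is clear for every $G(S,u)$, so $\|b_{G(S,u)}(X)\|=1$.

(ii) If the coordinate $Z$ of $b_G(X)$ is non-zero, then (M2) gives $d(X,Z)<\e/2+3\Delta/2<2\Delta$. The same coordinate of $b_G(Y)$ must then vanish.

(iii) Write
\[
A_S(X)b_G(X)-A_S(Y)b_G(Y)=\big(A_S(X)-A_S(Y)\big)b_G(Y)+A_S(X)\big(b_G(X)-b_G(Y)\big).
\]
We bound the contributions of the two terms separately.

Each $\theta_t$ is $(20\pi/\Delta)$-Lipschitz, and at most $4n$ of them are non-zero at $X$ or $Y$. So the squared norm of the first contribution is at most
\[
\sum_S\big(A_S(X)-A_S(Y)\big)^2=2-2\prod_t\cos\big(\theta_t(X)-\theta_t(Y)\big)\leq\sum_t\big(\theta_t(X)-\theta_t(Y)\big)^2\leq Cn\frac{\delta^2}{\Delta^2}.
\]

For the second, let $j=j_\Delta(X)$ and let $k$ be the least index with $\rho_k(X)<\Delta/K$. Since $\Delta\leq R$, we have $k\geq0$, and there is $X'\in\X_k$ with $d(X,X')<\Delta/K\leq\e/8$. Let $l=\max\{0,k-j\}$. If $l\geq1$, then $\rho_{l-1}(X)>K\Delta$ by definition of $j$. If $l=0$, then $\X_{l-1}$ is empty. In both cases $d(X',\X_{l-1})>8n^2\Delta$. By Lemma~\ref{lem:firm}, at most $2j$ critical values of $X'$ are not firm. Call a shift {\em bad} if one of them spoils it, so that there are at most $2j$ bad shifts.

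Let $u$ be a shift that is not bad, and let $S$ satisfy $A_S(X)\neq0$. We claim that $X'$ is clear for $G=G(S,u)$. Otherwise, a firm critical value $c$ of $X'$ is at distance less than $2\e$ from a point of $G$. We apply Lemma~\ref{lem:marker}, noting that $|\mu_t(X)-\mu_t(X')|\leq4\Delta/K\leq\Delta/10$.
\begin{itemize}
\item If that point is $t+u$ with $t\notin S$, then $|t-c|\leq\Delta/10$. So $\mu_t(X')\geq0.9\Delta$ and $\mu_t(X)\geq0.8\Delta$, whence $\cos\theta_t(X)=0$.
\item If it is $t+\Delta/2+u$ with $t\in S$, then $0.4\Delta\leq|t-c|\leq0.6\Delta$. So $\mu_t(X')\leq0.6\Delta$ and $\mu_t(X)\leq0.7\Delta$, whence $\sin\theta_t(X)=0$.
\end{itemize}
Both cases contradict $A_S(X)\neq0$, which proves the claim.

Since $X$ and $Y$ are both within $\e/4$ of $X'$, the vectors $b_G(X)$ and $b_G(Y)$ are both equal to the basis vector indexed by $(s_G)_*X'$. Thus only bad shifts contribute. By~(\ref{eq:bump}), the squared norm of their contribution is at most
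\[
\frac{2j}{2n}\cdot\frac{32\,\delta^2}{\e^2}\leq Cnj\frac{\delta^2}{\Delta^2}.\qedhere
\]
\end{proof}

\subsubsection{Summing over the scales}

Let $\tau:[0,\infty)\to[0,1]$ be equal to $1$ on $[1/100,K/2]$, equal to $0$ outside $(1/200,K)$, and linear in between. Let
\[
\chi_\Delta(X)=\max_k\ \tau\big(\rho_k(X)/\Delta\big),\qquad
\Theta_\Delta(X)=\big(\Delta\Psi_\Delta(X),\ (\mu_t(X))_{t\in T}\big),
\]
where $T$ and the $\mu_t$ are those of scale $\Delta$. The function $\chi_\Delta$ is $(200/\Delta)$-Lipschitz, and $\chi_\Delta(X)\neq0$ implies $j_\Delta(X)\geq1$. Moreover $\|\Theta_\Delta(X)\|\leq\sqrt{2n+1}\,\Delta$. We can therefore define
\[
\Phi_R(X)=\bigoplus_\Delta\ \chi_\Delta(X)\,\Theta_\Delta(X).
\]
The next two propositions complete the proof of Theorem~\ref{th:embed}. In both, $X,Y\in\X_n$ and $\delta=d(X,Y)$.

\begin{proposition}
One has $\|\Phi_R(X)-\Phi_R(Y)\|\leq Cn\sqrt{\log n}\ \delta$.
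\end{proposition}

\begin{proof}
We may assume that $\delta$ is finite. A scale contributes only if $\chi_\Delta(X)$ or $\chi_\Delta(Y)$ is non-zero. Suppose by symmetry that $\chi_\Delta(X)\neq0$, so that $j_\Delta(X)\geq1$. The norm of the contribution is at most
\[
|\chi_\Delta(X)-\chi_\Delta(Y)|\,\|\Theta_\Delta(Y)\|+\Big(\sum_t|\mu_t(X)-\mu_t(Y)|^2\Big)^{1/2}+\Delta\|\Psi_\Delta(X)-\Psi_\Delta(Y)\|.
\]
The first two terms are at most $C\sqrt n\,\delta$, the second one by Lemma~\ref{lem:marker}. By Proposition~\ref{prop:scale}, the third is at most $C\sqrt{nj_\Delta(X)}\,\delta$ if $\Delta\geq1280n\delta$, and at most $2\Delta$ otherwise. Hence
\[
\|\Phi_R(X)-\Phi_R(Y)\|^2\leq Cn\delta^2\sum_\Delta\big(j_\Delta(X)+j_\Delta(Y)\big)+C\sum_{\Delta<1280n\delta}\Delta^2.
\]
The last sum is at most $Cn^2\delta^2$, and~(\ref{eq:budget}) bounds the first one.
\end{proof}

\begin{proposition}
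One has $\|\Phi_R(X)-\Phi_R(Y)\|\geq\min\{\delta,R\}/12$.
\end{proposition}

\begin{proof}
Assume $\delta>0$, and let $\Delta$ be the scale with $4\Delta\leq\min\{\delta,R\}<8\Delta$. If $\chi_\Delta(X)=1$ or $\chi_\Delta(Y)=1$, then Proposition~\ref{prop:scale}~(i) and~(ii) give $\|\Phi_R(X)-\Phi_R(Y)\|\geq\Delta/\sqrt2$, which is enough.

Otherwise, none of the numbers $\rho_k(X)$, $\rho_k(Y)$ lies in $[\Delta/100,K\Delta/2]$. In particular $R=\rho_{-1}>K\Delta/2$, so $4\Delta\leq\delta<8\Delta$. Let $k\geq0$ be the index such that
\[
\rho_k(X)<\Delta/100\qquad\text{and}\qquad r:=\rho_{k-1}(X)>K\Delta/2.
\]
Then $\rho_k(Y)<9\Delta$, and therefore $\rho_k(Y)<\Delta/100$. Choose $X',Y'\in\X_k$ within $\Delta/100$ of $X$ and $Y$ respectively. We have $\delta-\Delta/50\leq d(X',Y')<9\Delta$.

Let $\Delta'$ be the scale with $r/(64n^2)<\Delta'\leq r/(32n^2)$. It has three properties:
\begin{itemize}
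\item $\Delta'>36\Delta$, by the choice of $K$;
\item $\chi_{\Delta'}(X)=\chi_{\Delta'}(Y)=1$, because $\rho_{k-1}(X)/\Delta'$ and $\rho_{k-1}(Y)/\Delta'$ lie in $[16n^2,128n^2]$;
\item both $X'$ and $Y'$ are at distance at least $r-9\Delta>8n^2\Delta'$ from $\X_{k-1}$, so all their critical values are firm at scale $\Delta'$ by Lemma~\ref{lem:firm}.
\end{itemize}
Proposition~\ref{prop:local} at scale $\Delta'$ yields $c\in\Crit(X')$ and $c'\in\Crit(Y')$ with
\[
\delta-\Delta/50\ \leq\ |c-c'|\ \leq\ 4d(X',Y')\ <\ \Delta'.
\]
Say $c<c'$, the other case being symmetric, and let $t$ be the largest multiple of $\Delta'$ that is at most $c$. We use Lemma~\ref{lem:marker} at scale $\Delta'$. If $c'\leq t+\Delta'$, then $\mu_t(X')-\mu_t(Y')=c'-c$. Otherwise,
\[
\big(\mu_t(X')-\mu_t(Y')\big)+\big(\mu_{t+2\Delta'}(Y')-\mu_{t+2\Delta'}(X')\big)=(t+\Delta'-c)+(c'-t-\Delta')=c'-c.
\]
In both cases, one of these functions differs by at least $|c-c'|/2$ between $X'$ and $Y'$. Being $4$-Lipschitz, it differs between $X$ and $Y$ by at least
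\[
\frac{\delta-\Delta/50}{2}-\frac{8\Delta}{100}\ \geq\ \frac\delta4.
\]
Since $\chi_{\Delta'}(X)=\chi_{\Delta'}(Y)=1$, this difference is a coordinate of $\Phi_R(X)-\Phi_R(Y)$.
\end{proof}

\begin{remark}\label{rem:cubes}
The local equivalence also gives a first lower bound. Let $X$ have exactly $k\leq n$ critical values. If $Y\in\X_n$ is close enough to $X$, then {\rm(M3)} gives $X=s_*Y$ for a suitable $s$, so $d(X,\X_{k-1})>0$. By Proposition~\ref{prop:local} and {\rm(M2)}, moving the critical values of $X$ slightly embeds a small cube of $\ell_\infty^k$ into $\X_k$ with distortion at most $4$. A Lipschitz map from this cube to a Hilbert space is differentiable almost everywhere, and a linear embedding of $\ell_\infty^k$ has distortion at least $\sqrt k$. Hence $c_2(\X_k)\geq\sqrt k/4$. This gives $\Omega(\sqrt n)$ for Reeb graphs and merge trees. It gives $\Omega(n)$ for $n$-point metric spaces, starting from distinct distances in $(1,2)$ and keeping the value $0$ fixed.
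\end{remark}

\section{Lower Bound}\label{sec:lower}

We now show that the exponent in Theorem~\ref{th:embed} is optimal, and that multiparameter modules already attain it.

\begin{thm}\label{th:lower}
Over every field $\Bbbk$ and for every $p\geq2$, one has $c_2(\Mod^p_n)\geq(n-25)/168$.
\end{thm}

The modules that we use are indexed by the group of unitriangular matrices. Two large subgroups move a module by at most $1$, whereas a corner element moves it by an amount proportional to $n$ (Lemma~\ref{lem:modules}). In a Hilbert space, however, a vector that is almost fixed by these two subgroups is almost fixed by the whole group (Proposition~\ref{prop:gap}).

\subparagraph*{Convention.}
We may assume $n\geq26$, and we let $m=\lfloor(n-2)/12\rfloor\geq2$. Let $\K=\Bbbk$ if $\Bbbk$ is infinite, and let $\K$ be its extension of degree $4$ otherwise. In both cases $|\K|\geq16$. Let $U$ be the group of lower unitriangular $m\times m$ matrices over $\K$. It is generated by the subgroups $U_s=\{1+aE_{s+1,s}\mid a\in\K\}$ for $1\leq s<m$, where $E_{i,j}$ are the matrix units. The groups $U_s$ and $U_t$ commute when $|s-t|>1$. We write $U_{\rm odd}$ and $U_{\rm even}$ for the products of the $U_s$ with $s$ odd and $s$ even, and we let $z=1+E_{m,1}$.

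\subsection{Modules Indexed by Flags}

Let $V=\K^m$, viewed as a $\Bbbk$-vector space of dimension $N\leq4m$. Let $e_1,\dots,e_N$ be a $\Bbbk$-basis, and let $e_{N+1}=e_1+\dots+e_N$. Let $F_j$ be the $\K$-span of the first $j$ coordinate vectors, with $F_j=0$ for $j\leq0$ and $F_j=V$ for $j\geq m$. For $g\in U$, we define a module over $\R^2$ by
\[
M_g(x,y)=gF_{\lfloor\min\{x,y\}\rfloor}+\mathrm{span}_\Bbbk\{e_i\mid (x,y)\geq(im,-im)\}\ \subseteq\ V,
\]
the structure maps being the inclusions.

\begin{lemma}\label{lem:modules}
The modules $M_g$ belong to $\Mod^2_n$ and are at distance at most $m$ from each other. For every $g\in U$:
\begin{itemize}
\item[\rm(i)] $\dI(M_g,M_{gh})\leq1$ for all $h\in U_{\rm odd}\cup U_{\rm even}$;
\item[\rm(ii)] $\dI(M_g,M_{gz})\geq m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $M_g$ has $N$ generators at the grades $(j,j)$ and $N+1$ generators at the grades $(im,-im)$. As a bigraded module over the polynomial ring in two variables, it is a submodule of a free module. By Hilbert's syzygy theorem its projective dimension is at most $1$. So the relations among these generators form a free module, of rank $(2N+1)-N$. The presentation has size $3N+2\leq12m+2\leq n$.

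If $hF_j$ and $h^{-1}F_j$ are contained in $F_{j+r}$ for all $j$, then the identity of $V$ induces an $r$-interleaving between $M_g$ and $M_{gh}$. This holds with $r=m$ for every $h\in U$, and with $r=1$ for $h\in U_{\rm odd}\cup U_{\rm even}$.

For (ii), suppose that there is a $\delta$-interleaving with $\delta<m-1$. At large grades, it gives a $\Bbbk$-linear automorphism $\alpha$ of $V$. Since the structure maps are inclusions, $\alpha(M_{gz}(q))\subseteq M_g(q+\delta)$ for all $q$. At $q=(im,-im)$, both spaces are the line spanned by $e_i$. So $\alpha$ preserves these $N+1$ lines, and it is a scalar. At $q=(1,1)$, we then get $gzF_1\subseteq gF_{m-1}$. This is false, since $z$ sends the first coordinate vector outside $F_{m-1}$.
\end{proof}

For $p>2$, we give all generators and relations the grade $0$ in the extra coordinates. The lemma and its proof are unchanged.

\subsection{Almost Fixed Vectors}

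Let $\pi$ be an orthogonal representation of $U$ on a real Hilbert space. The projection of a vector onto the fixed space of a subgroup is the point of least norm in the closed convex hull of its orbit. In particular, the projections associated with commuting subgroups commute, and their product is the projection associated with the subgroup that they generate. We write $P_s$, $P_{\rm odd}$, $P_{\rm even}$ and $P$ for the projections associated with $U_s$, $U_{\rm odd}$, $U_{\rm even}$ and $U$, and we let $Q_s=1-P_s$.

\begin{lemma}\label{lem:gap}
The operator $H=\sum_sQ_s$ satisfies $H\geq\frac12(1-P)$.
\end{lemma}

\begin{proof}
Fix $s<m-1$ and let $B=Q_s+Q_{s+1}$. We first show that $B^2\geq\frac34B$. The groups $U_s$ and $U_{s+1}$ generate a Heisenberg group with center $Z=\{1+aE_{s+2,s}\mid a\in\K\}$. This group preserves the fixed space of $Z$ and its orthogonal complement. On the fixed space, $Q_s$ and $Q_{s+1}$ commute, so $B^2\geq B$ there.

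In the complement, let $v$ and $w$ be unit vectors fixed by $U_s$ and $U_{s+1}$ respectively. For $x\in U_{s+1}$, the vector $\pi(x)v$ is fixed by $xU_sx^{-1}$. These conjugates are distinct $\K$-lines in the abelian group $U_sZ\cong\K^2$. Any two of them commute and generate a group containing $Z$, so their fixed spaces in the complement are orthogonal. Thus the vectors $\pi(x)v$ are orthonormal. There are at least $16$ of them, and $\langle\pi(x)v,w\rangle=\langle v,w\rangle$ for each. Bessel's inequality gives $|\langle v,w\rangle|\leq1/4$. Hence $P_s+P_{s+1}\leq5/4$ on the complement. So $B\geq3/4$ there, and $B^2\geq\frac34B$.

This inequality reads $Q_sQ_{s+1}+Q_{s+1}Q_s\geq-\frac14(Q_s+Q_{s+1})$. For $|s-t|>1$, the product $Q_sQ_t$ is a projection, hence non-negative. Therefore
\[
H^2\geq H-\frac14\sum_{s<m-1}(Q_s+Q_{s+1})\geq\frac12H.
\]
So the spectrum of $H$ avoids $(0,1/2)$. Its kernel is the fixed space of $U$.
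\end{proof}

The next proof follows the argument of~\cite{AAV16} for the detectability lemma.

\begin{proposition}\label{prop:gap}
If $\|\pi(h)v-v\|\leq1$ for all $h\in U_{\rm odd}\cup U_{\rm even}$, then $\|\pi(g)v-v\|\leq14$ for all $g\in U$.
\end{proposition}

\begin{proof}
By the convex hull description, $\|v-P_{\rm odd}v\|\leq1$ and $\|v-P_{\rm even}v\|\leq1$. Let $y=P_{\rm even}v$ and $w=P_{\rm odd}y$. Then $\|v-y\|\leq1$ and $\|y-w\|\leq2$.

Let $y_{-1}=y$, and let $y_t=P_ty_{t-2}$ for odd $t\geq1$, with $P_t=1$ for $t\geq m$. The increments $y_{t-2}-y_t$ are pairwise orthogonal, and their sum is $y-w$. For even $s$, the projection $Q_s$ kills $y$ and commutes with every $P_t$ except possibly $P_{s-1}$ and $P_{s+1}$. Hence $Q_sy_{s-3}=0$, and
\[
\|Q_sw\|\leq\|Q_sy_{s+1}\|\leq\|y_{s+1}-y_{s-3}\|.
\]
For odd $s$ we have $Q_sw=0$. Each increment occurs in at most two of the differences $y_{s+1}-y_{s-3}$, so
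\[
\langle Hw,w\rangle=\sum_s\|Q_sw\|^2\leq2\|y-w\|^2\leq8.
\]
By Lemma~\ref{lem:gap}, $\|w-Pw\|\leq4$. So $v$ is within $1+2+4=7$ of the fixed vector $Pw$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Let $f$ be a map from $U$ to a Hilbert space such that
\[
\dI(M_g,M_h)/D\ \leq\ \|f(g)-f(h)\|\ \leq\ \dI(M_g,M_h).
\]
By Lemma~\ref{lem:modules}, $f$ is bounded. The discrete group $U$ is nilpotent, hence amenable, so it has a right-invariant mean $\mathbb E$. The kernel $(g,h)\mapsto\mathbb E_u\langle f(ug),f(uh)\rangle$ is positive definite and left-invariant. It is therefore equal to $\langle\pi(g)v,\pi(h)v\rangle$ for some orthogonal representation $\pi$ and some vector $v$. In particular,
\[
\|\pi(g)v-v\|^2=\mathbb E_u\|f(ug)-f(u)\|^2.
\]
By Lemma~\ref{lem:modules}~(i), the hypothesis of Proposition~\ref{prop:gap} holds, so $\|\pi(z)v-v\|\leq14$. By Lemma~\ref{lem:modules}~(ii), $\|\pi(z)v-v\|\geq(m-1)/D$. Hence $D\geq(m-1)/14\geq(n-25)/168$. \qed

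\section{Discussion}

We have shown that multiparameter persistence modules of bounded size can be turned into vectors without losing information, and with two-sided control on the interleaving distance. The necessary distortion is linear in the size, up to a factor $\sqrt{\log n}$. The lower bound applies to every Lipschitz feature map with values in a Hilbert space, whatever invariant it is built from. Several questions remain.
\begin{itemize}
\item {\bf Can the logarithm be removed?} It comes only from the sum~(\ref{eq:budget}). At a single scale the order $n$ is exact: by Proposition~\ref{prop:scale}, the map $\Delta\Psi_\Delta$ is $O(n)$-Lipschitz and keeps elements at distance $4\Delta$ or more at least $\Delta$ apart, while the proof of Theorem~\ref{th:lower} uses a single scale. We also do not know the right dependence on the number of parameters.
\item {\bf What are the exponents for Reeb graphs and for metric spaces?} Corollary~\ref{cor:main} and Remark~\ref{rem:cubes} place them in $[1/2,1]$ and $[1,2]$ respectively. The proof of Theorem~\ref{th:lower} relies on linear algebra and has no evident counterpart in these spaces.
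\item {\bf Can the features be computed?} Our map is defined through distances to sets of modules, and we claim no efficient algorithm for it. Over finite fields, approximating the interleaving distance within a factor less than $3$ is NP-hard~\cite{BBK20}. This does not exclude a kernel that has nearly optimal distortion and can be evaluated in polynomial time.
\end{itemize}

\end{document}
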